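\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\bh}{\mathbf h}

\begin{document}

\title{Maximum density of subcubes with exactly $2^k$ chosen vertices in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypercube, inducibility, hypercube statistics, affine subspace}

\begin{abstract}
Let $d$ and $s$ be positive integers, and let $\lambda(d,s)$ be the largest fraction of the sub-$d$-cubes of $Q_n$, in the limit of large $n$, that can meet a set of vertices in exactly $s$ points. We prove that
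$\lim_{d\to\infty}\lambda(d,2^k)=\prod_{i>k}(1-2^{-i})$
for every sufficiently large $k$. Thus for these values of $s$ no set does better in the limit than a random linear code. As a consequence we solve the corresponding problem for $d$-dimensional affine subspaces of $\F_2^n$ exactly, for the same values of $k$ and every $d\geq k$. The proof goes through a problem about cutting a finite set with independent random two-colorings, which we solve by an induction on Lagrangians.
\end{abstract}

\maketitle

\section{Background}
\label{sec:background}

We identify the vertices of the $n$-cube $Q_n$ with the vectors of $\F_2^n$. A \emph{sub-$d$-cube} is obtained by prescribing $n-d$ of the coordinates. For $S\subseteq V(Q_n)$ and $0\leq s\leq 2^d$, let $\lambda(n,d,s,S)$ be the fraction of sub-$d$-cubes $R$ with $\abs{S\cap R}=s$, and let $\lambda(n,d,s)$ be its maximum over $S$. Averaging over sub-$(n-1)$-cubes shows that this maximum cannot increase with $n$, and we put
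\[
\lambda(d,s)=\lim_{n\to\infty}\lambda(n,d,s).
\]
A \emph{$d$-flat} is a $d$-dimensional affine subspace of $\F_2^n$. Using $d$-flats in place of sub-$d$-cubes gives a second constant $\lambda^*(d,s)$.

Questions of this type began with Goldwasser and Hansen \cite{GH1,GH2}. They studied the $d$-cube density $\pi(H,d)$ of a configuration $H\subseteq V(Q_d)$, for which $S\cap R$ is required to be an exact copy of $H$. If $H$ is a single vertex then $\pi(H,d)=\lambda(d,1)$, and they suspected that for large $d$ a random set is best, which would give the limit $1/e$. Alon, Axenovich and Goldwasser \cite{AAG} introduced $\lambda(d,s)$ for general $s$. They repeated the $1/e$ question and asked for tight bounds on the other values.

The model for these questions is the edge-statistics conjecture of Alon, Hefetz, Krivelevich and Tyomkyn \cite{AHKT}, proved in \cite{KST,FS,MMNT}. It says that in a large graph at most a $1/e+o(1)$ fraction of the $d$-vertex sets can span any given nontrivial number of edges. The hypercube behaves differently, because linear codes make $\lambda(d,s)$ close to $1$ when $s$ is a large power of $2$. For $s=2^k\geq2$ the results of \cite{AAG} give
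\begin{equation}\label{eq:AAG}
1-\frac1s<\prod_{i>k}(1-2^{-i})\leq\liminf_{d\to\infty}\lambda(d,s)\leq\limsup_{d\to\infty}\lambda(d,s)\leq1-\frac1{4s-1}.
\end{equation}
Bodn\'ar and Pikhurko \cite{BP} found three exact values with flag algebras: $\lambda(3,2)=\frac89$, $\lambda(4,2)=\frac{264}{343}$ and $\lambda(4,4)=\frac{26}{27}$. All three come from linear codes.

More is known about flats, where the whole affine group is available. Xu \cite{Xu} introduced $\lambda^*(d,s)$, observed that $\lambda^*(d,s)\leq\lambda(d,s)$, and proved that $\lambda^*(d,2^{d-1})=1-2^{-d}$. Chao, Xu and Zakharov \cite{CXZ} determined $\lambda^*(d,1)$ and showed that
\begin{equation}\label{eq:CXZ}
\lambda^*(d,s)=1-2^{-k}+2^{-d}+O(2^{-3k/2})
\end{equation}
when $s$ is an odd multiple of $2^k$. Their upper bounds do not apply to $\lambda(d,s)$.

To our knowledge, $\lim_{d\to\infty}\lambda(d,s)$ has not been determined for any fixed $s\geq1$. In this paper we determine it for all large powers of $2$.

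\section{Results}
\label{sec:results}

We prove two theorems. The first shows that the product in \eqref{eq:AAG} is the exact answer.

\begin{theorem}\label{thm:cubes}
There are absolute constants $s_0$ and $C$ such that
\[
\lambda(d,s)\leq\prod_{i\geq1}\Bigl(1-\frac1{2^is}\Bigr)+\frac{C\log^2d}{d}
\]
whenever $s_0\leq s\leq2^d$. If $2^k\geq s_0$, then
\[
\lim_{d\to\infty}\lambda(d,2^k)=\prod_{i>k}(1-2^{-i}).
\]
\end{theorem}

The second replaces \eqref{eq:CXZ} by an exact formula when $s$ is a large power of $2$. It holds in every dimension.

\begin{theorem}\label{thm:flats}
If $2^k\geq s_0$ and $d\geq k$, then $\displaystyle\lambda^*(d,2^k)=\prod_{i=k+1}^{d}(1-2^{-i})$.
\end{theorem}

Our constant $s_0$ is large and we have not computed it. In particular we do not settle the $1/e$ question. The limit formula fails for $k=0$, since $\prod_{i\geq1}(1-2^{-i})=0.2887\ldots<1/e$. In line with a suggestion in \cite{BP}, we expect this to be the only exception.

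\begin{conj}\label{conj:all}
The formulas for $\lim_{d\to\infty}\lambda(d,2^k)$ and $\lambda^*(d,2^k)$ above hold for all $k\geq1$.
\end{conj}

To prove Theorem \ref{thm:cubes} we regard each prescribed coordinate of a subcube as cutting $S$ in two, and we bound the probability that $j$ independent random cuts leave exactly $s$ points. The upper bound in \eqref{eq:AAG} is essentially the case $j=2$. We find a bound for every $j$, and it is sharp for every $j$ when $s$ is a power of $2$.

\section{Constructions}
\label{sec:constructions}

The lower bound in Theorem \ref{thm:cubes} comes from the following construction in \cite{AAG}. Let $B$ be a uniformly random $(d-k)\times n$ matrix over $\F_2$. Any $d$ given columns of $B$ have rank $d-k$ with probability $\prod_{i=k+1}^d(1-2^{-i})$. When they do, a sub-$d$-cube in which those coordinates vary meets each fiber of $x\mapsto Bx$ in exactly $2^k$ vertices. Letting $S$ be a union of $s/2^k$ fibers gives the following bound.

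\begin{prop}[\cite{AAG}]\label{prop:linear}
If $1\leq s\leq2^d$ and $2^k$ divides $s$, then $\lambda(d,s)\geq\prod_{i=k+1}^d(1-2^{-i})$.
\end{prop}

It was asked in \cite{AAG} whether the resulting bound $0.2887\ldots$ for $k=0$ is asymptotically the smallest value of $\lambda(d,s)$. We note in passing that it is not. The idea of changing $s$ by one using random points is due to Xu \cite{Xu}; we confine those points to one fiber.

\begin{prop}\label{prop:inf}
$\lambda(d,s)\geq\frac{27}{64}\prod_{i\geq3}(1-2^{-i})>0.324$ for all $d\geq2$ and $1\leq s\leq2^d$.
\end{prop}

\begin{proof}
For even $s$ use Proposition \ref{prop:linear} with $k=1$. Otherwise write $s=4t+e$ with $e\in\{1,3\}$ and take $k=2$ in the construction. Let $S$ contain $t$ whole fibers, and each vertex of one more fiber independently with probability $e/4$. Exactly $e$ of four given vertices in that fiber are chosen with probability $27/64$.
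\end{proof}

\section{Cuts, cells, and defects}
\label{sec:cuts}

Fix $s$. A \emph{cut} of a finite set $P$ is a function $h\colon P\to\{-1,1\}$, and a \emph{$j$-array} is a sequence $\bh=(h_1,\ldots,h_j)$ of cuts. The array has $2^j$ \emph{cells}
\[
\{p\in P: h_1(p)=z_1,\ldots,h_j(p)=z_j\},\qquad z\in\{-1,1\}^j,
\]
some of which may be empty. A cell is \emph{good} if it has exactly $s$ elements and \emph{bad} otherwise. We write $g=g(\bh)$ for the fraction of cells that are good.

A \emph{system} is a finite set $P$ with a probability distribution $\sigma$ on its cuts. Choose cuts $h_1,h_2,\ldots$ according to $\sigma$ and uniform signs $z_1,z_2,\ldots$, all independently. Let $X_j$ be the size of the cell given by the first $j$ cuts and signs. Thus $X_0=\abs P$, $\E X_j=2^{-j}\abs P$, and $\Prob(X_j=s)=\E g(h_1,\ldots,h_j)$.

\begin{prop}\label{prop:reduction}
For every $j\geq1$ there is a system with $\lambda(d,s)\leq\Prob(X_j=s)+j^2/d$.
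\end{prop}

\begin{proof}
Let $n=d+j$ and let $P\subseteq V(Q_n)$ attain $\lambda(n,d,s)$. Let $\sigma$ be the distribution of the cut $p\mapsto(-1)^{p_i}$ for a uniformly random coordinate $i$. The first $j$ coordinates chosen are distinct with probability at least $1-j^2/d$. Given that they are, the cell is the intersection of $P$ with a uniformly random sub-$d$-cube.
\end{proof}

Define
\[
\Lambda_j=\prod_{i=0}^{j-1}\frac{2^js-2^i}{2^js-1},\qquad
\Lambda=\lim_{j\to\infty}\Lambda_j=\prod_{i\geq1}\Bigl(1-\frac1{2^is}\Bigr)\geq1-\frac1s.
\]
If $s=2^k$, $P=\F_2^{j+k}$, and $\sigma$ is uniform on the nontrivial characters, then $\Prob(X_j=s)=\Lambda_j$. The uniform distribution is known to be best among distributions on characters; see \cite{Kov}. We will show that no system of any kind does better. Note that $\Lambda_1=1$ and
\begin{equation}\label{eq:Lambda}
\Lambda_j=\Lambda_{j-1}\Bigl(1-\frac1{2^js-1}\Bigr)^{j-1},\qquad
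\Lambda_{j-1}-\Lambda_j\leq\frac j{2^js},\qquad
\Lambda_j-\Lambda\leq\frac{j+2}{2^js}.
\end{equation}

The recursion has a simple explanation if we count only arrays in which every cell is good. In such an array the cuts are orthogonal to one another and to the constant function, in a space of dimension $2^js$. The symmetrization method for Lagrangians \cite{MS,FR} then gives an optimal $\sigma$ with a cut of weight at least $1/(2^js-1)$, and one applies induction to the two sides of that cut. Related uses of Lagrangians and their links appear in \cite{DM,ZHZ}.

The difficulty lies in the arrays with both good and bad cells. To handle them we prove a stronger inequality, in which cells of irregular size earn a small reward. Let
\[
\psi(x)=\frac1s\operatorname{dist}(x,2s\mathbb Z).
\]
Then $0\leq\psi\leq1$, $\psi(s)=1$, $\psi(x)\leq\abs x/s$, and $\psi(x\pm y)\leq\psi(x)+\psi(y)$. For $j\geq1$ and $0\leq c\leq\frac1{100}$ define the \emph{defect} $b_j$ and the \emph{score} $u_j^c$ by
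\[
b_j=\psi(X_j)\one[X_j\neq s]+\psi(X_{j-1}),\qquad u_j^c=\one[X_j=s]+c\,b_j.
\]
Both lie in $[0,2]$, and
\begin{equation}\label{eq:score}
u_j^c\leq\psi(X_j)+c\,\psi(X_{j-1}).
\end{equation}
Put $c_1=\frac1{100}$ and $c_j=c_{j-1}-(100j)^{-2}$ for $j\geq2$. All the $c_j$ are positive.

\begin{prop}\label{prop:main}
There is an absolute constant $s_0$ such that, for all $s\geq s_0$ and $j\geq1$, every system satisfies
\[
\Prob(X_j=s)+c_j\,\E b_j\leq\Lambda_j.
\]
\end{prop}

The proof is by induction on $j$ and is completed in Section \ref{sec:upper}. Each step pays for its errors by giving up a little of the reward. From now on $s$ is sufficiently large; no lower bound that we impose on $s$ will depend on $j$ or on the system. We first show that arrays with both kinds of cell produce a defect.

\begin{lem}\label{lem:mixed}
For a random $j$-array in any system, $\E[g(1-g)]\leq\frac j2\,\E b_j$.
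\end{lem}

\begin{proof}
Fix the array and let $z,z'$ be independent uniform sign vectors. With probability $g(1-g)$ the cell $z$ is good and the cell $z'$ is bad. Changing $z$ into $z'$ one coordinate at a time gives
\[
g(1-g)\leq\frac12\sum_{i=1}^j\Prob_z\bigl(z\text{ is bad and }z^{(i)}\text{ is good}\bigr),
\]
where $z^{(i)}$ is $z$ with its $i$th sign reversed. After averaging over the array, the $j$ terms are equal. On the event in the last term we have $X_j\neq s$ and $X_{j-1}=X_j+s$, so $b_j=\psi(X_j)+\psi(X_j+s)\geq\psi(s)=1$.
\end{proof}

Next we show that a set with too few points has a lower score. Here and later we use the following observation. Given the first $i$ cuts and signs, $X_i,X_{i+1},\ldots$ are distributed as $X_0,X_1,\ldots$ for the system obtained by restricting to the resulting cell.

\begin{lem}\label{lem:small}
Let $\ell\geq1$, $0\leq c\leq\frac1{100}$ and $\abs P=\alpha2^\ell s$.
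\begin{enumerate}[label=(\roman*)]
\item $\E u_\ell^c\leq1$ and $\E u_\ell^c\leq1-0.9(1-\alpha)$.
\item Suppose that $r\leq\ell$, $c\leq c_{r+1}$, and Proposition \ref{prop:main} holds for $j=r$. Then $\E u_\ell^c\leq\Lambda_r$ and $\E u_\ell^c\leq\Lambda_r-\kappa_r(1-\alpha)$, where $\kappa_r=1/(10^4r(r+1)^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
All four bounds are affine in $\alpha$. By conditioning on the initial cuts and signs, it is enough to prove (i) for $\ell=1$ and (ii) for $\ell=r$.

(i) If $\alpha=1$, then $\psi(X_0)=0$ and $u_1^c\leq1$. Otherwise at most one of the two cells is good, so $\E u_1^c\leq0.52$. Also $\E u_1^c\leq1.02\alpha$ by \eqref{eq:score}. Finally, $\min\{0.52,1.02\alpha\}\leq0.1+0.9\alpha$.

(ii) The first bound is immediate, and it gives the second when $\alpha\geq1$. Let $\alpha<1$. If $\E g<\frac12$, then $\E u_r^c\leq0.52$, which is enough. Otherwise, since $g\leq\alpha$ for every array, Lemma \ref{lem:mixed} gives $\E b_r\geq(1-\alpha)/r$. Hence
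\[
\E u_r^c\leq\Lambda_r-(c_r-c_{r+1})\E b_r\leq\Lambda_r-\kappa_r(1-\alpha).\qedhere
\]
\end{proof}

Part (i) proves Proposition \ref{prop:main} for $j=1$. For the inductive step, fix $j\geq2$, assume the proposition for all smaller values, and set
\[
L=2^js,\qquad N=100j,\qquad c=c_{j-1}=c_j+N^{-2}.
\]
Write $\E_h$ for expectation given $h_1=h$, and $\E_{h,h'}$ for expectation given $h_1=h$ and $h_2=h'$. Put
\[
\beta(h)=\E_hb_j,\qquad w(h)=\E_hu_j^c,\qquad w(h,h')=\E_{h,h'}u_j^c.
\]
By the induction hypothesis, $w(h)\leq\Lambda_{j-1}$. The next lemma measures the cost of using two correlated cuts.

\begin{lem}\label{lem:pair}
Suppose that $\abs P=L$, and let $h,h'$ be cuts with $\delta=\frac1L\bigl|\sum_{p\in P}h(p)h'(p)\bigr|\geq N^{-4}$. Then
\[
w(h,h')\leq\Lambda(1-N^{-8})(1-\delta^2)+\beta(h).
\]
\end{lem}

\begin{proof}
Replacing $h'$ by $-h'$ if necessary, we may assume that $h$ and $h'$ disagree on $(1-\delta)L/2$ points. Let $Y$ be the size of the random cell of $(h,h_3,\ldots,h_j)$, and let $Y^-$ count the points of this cell at which $h$ and $h'$ disagree. Then $\E Y^-=(1-\delta)s$. Also $Y$ is distributed as $X_{j-1}$ given $h_1=h$, so $\E\psi(Y)\leq\beta(h)$. Therefore
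\[
\E_{h,h'}\psi(X_j)=\tfrac12\E\bigl[\psi(Y^-)+\psi(Y-Y^-)\bigr]\leq\E\psi(Y^-)+\tfrac12\E\psi(Y)\leq1-\delta+\tfrac12\beta(h).
\]
If $j=2$, then \eqref{eq:score} gives $w(h,h')\leq1-\delta+\beta(h)$. This suffices, because $\delta\geq200^{-4}$ and so $\Lambda(1-N^{-8})(1+\delta)\geq1$ for large $s$.

Let $j\geq3$. The same calculation with $h_j$ omitted gives
\[
\E_{h,h'}\psi(X_{j-1})\leq2(1-\delta)+\tfrac12\E_h\psi(X_{j-2})\leq2(1-\delta)+\beta(h),
\]
where subadditivity was used to get $\E_h\psi(X_{j-2})\leq2\E_h\psi(X_{j-1})$. Thus $w(h,h')\leq1.02(1-\delta)+\beta(h)$, which proves the lemma when $\delta\geq\frac1{10}$.

Now let $\delta<\frac1{10}$. Since $N^{-8}\leq\delta^2$, it is enough to show that $w(h,h')\leq\Lambda-2\delta^2$. The number $w(h,h')$ is the average of $\E u_{j-2}^c$ over the systems on the four cells of $(h,h')$. Two of these cells have average size $(1-\delta)2^{j-2}s$. If $\delta\geq4/s$, Lemma \ref{lem:small}(i) gives
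\[
w(h,h')\leq1-0.45\delta\leq1-\tfrac1s-2\delta^2\leq\Lambda-2\delta^2.
\]
If $\delta<4/s$, put $r=\lceil3\log_2(1/\delta)\rceil$. Then $N^4>s/4$, so $j$ is large and $r\leq12\log_2N+1\leq j-2$. Lemma \ref{lem:small}(ii) and \eqref{eq:Lambda} give
\[
w(h,h')\leq\Lambda_r-\tfrac12\kappa_r\delta\leq\Lambda+(r+2)\delta^3-\tfrac12\kappa_r\delta\leq\Lambda-2\delta^2.
\]
The last step holds because $\delta$ is small and $1/\kappa_r=O(\log^3(1/\delta))$.
\end{proof}

\section{The upper bound}
\label{sec:upper}

We continue the inductive step with the same notation. Suppose that Proposition \ref{prop:main} fails for $j$ on some set $P$. Choose $\sigma$ to maximize $U=\E u_j^{c_j}$ over all distributions on the cuts of $P$. Then $U>\Lambda_j$. Put $\beta=\E b_j$. From now on $h$ and $h'$ denote cuts in the support of $\sigma$. The symbol $o(1)$ denotes a quantity tending to $0$ as $s\to\infty$, uniformly in $j$ and the system. For example, $N^K/L=o(1)$ for each constant $K$.

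Let $v=\E\psi(X_{j-1})$ and $v(h)=\E_h\psi(X_{j-1})$. As a function of the weights $\sigma(h)$, the number $v$ is a homogeneous polynomial of degree $j-1$, and $U-c_jv$ is one of degree $j$. Each is the expectation of a symmetric function of the cuts. Hence
\[
\frac{\partial U}{\partial\sigma(h)}=j\,\E_hu_j^{c_j}-c_jv(h).
\]
At the maximum this is constant on the support, and so it equals its average $jU-c_jv$. It follows that
\begin{equation}\label{eq:lagrange}
w(h)=U+e(h),\qquad\text{where}\quad e(h)=\frac{\beta(h)}{N^2}+\frac{c_j}j\bigl(v(h)-v\bigr).
\end{equation}
The mean of $e(h)$ is $\beta/N^2$, and $e(h)\geq\beta(h)/N^2-\beta$ because $v\leq\beta$. On the other hand, $e(h)<\Lambda_{j-1}-\Lambda_j\leq j/L$. These facts give
\begin{equation}\label{eq:beta}
\beta\leq\frac{jN^2}L\leq\frac{N^3}L,\qquad\beta(h)\leq\frac{N^5}L,\qquad\E g\geq\Lambda-\beta,\qquad\E_hg\geq0.99.
\end{equation}

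Lemma \ref{lem:pair} applies only to sets of size $L$, and $P$ could be much larger, since a bad cell can hold any number of points. We therefore look for a set $P'$ of size $L$ that has nearly the same cells. We allow $P'$ to contain new points, on which every cut is given the value $1$. When we ask whether a cell meets $P\mathbin\triangle P'$, the cell is taken in $P\cup P'$. The words good and bad still refer to $P$.

\begin{lem}\label{lem:core}
Suppose that $\abs P\neq L$. Then $\beta\geq2^{-j}/j$ and $s\leq N^4$. Moreover, there is a set $P'$ of size $L$ such that $Z=P\mathbin\triangle P'$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item A random cell of a random $(j-3)$-array meets $Z$ with probability at most $2^{-j/200}$.
\item With probability at least $0.9$, a random $(j-2)$-array has at most $2^{j/10}$ cells meeting $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
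Every $j$-array has a bad cell, so $1-g\geq2^{-j}$. Lemma \ref{lem:mixed} gives $\beta\geq2^{-j}/j$, and comparison with \eqref{eq:beta} gives $s\leq N^4$. In particular $j$ is large.

Let $r=\lfloor j/100\rfloor$. Call a $j$-array \emph{fine} if it has at most $2^r$ bad cells. By Lemma \ref{lem:mixed} and \eqref{eq:beta},
\begin{equation}\label{eq:fine}
\E\bigl[g\,\one[\text{not fine}]\bigr]\leq2^{j-r}\,\E[g(1-g)]\leq N^42^{-r}.
\end{equation}
Call a $(j-r)$-array \emph{extendable} if it is the initial part of a fine $j$-array. Given the first $j-r$ cuts, the expectation of $g$ is at most $\Lambda_r$ by induction. So if a random $(j-r)$-array is extendable with probability $q$, then
\[
\Lambda-\beta\leq\E g\leq q\Lambda_r+N^42^{-r}.
\]
By \eqref{eq:Lambda} and \eqref{eq:beta}, this implies $1-q\leq3N^42^{-r}$.

Take two independent random $(j-r)$-arrays $I_0$ and $I$, and change the first into the second one position at a time. There are at most $j$ arrays along this path, and each is distributed as a random $(j-r)$-array. We can therefore fix $I_0$ so that all of them are extendable with probability at least $1-N^52^{-r}$ over $I$. Call $I$ \emph{typical} when this happens. Let $G(\bh)$ denote the union of the good cells of $\bh$. Choose a fine extension $\bh_0$ of $I_0$, and form $P'$ by adding new points to $G(\bh_0)$ until it has size $L$.

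Suppose that two fine arrays $\bh,\bh'$ share the cuts in $j-r-1$ positions. A point of $G(\bh)\setminus G(\bh')$ lies in a bad cell of $\bh'$, and hence in one of at most $2^r$ cells of the shared array. Each of these cells contains at most $2^{r+1}s$ points of $G(\bh)$. Thus $\abs{G(\bh)\setminus G(\bh')}\leq2^{2r+1}s$.

Now let $\bh$ be any fine extension of a typical $I$. Choosing fine extensions of the intermediate arrays on the path, we obtain $\abs{G(\bh)\setminus G(\bh_0)}\leq j2^{2r+1}s$. Every point of $Z$ lies in this set, lies in a bad cell of $\bh$, or is new. The new points all lie in one cell. So the number of cells of $\bh$ meeting $Z$ is at most
\[
j2^{2r+1}s+2^r+1\leq2^{j/10}.
\]
The same bound holds for every subarray of $\bh$, including $I$.

A random cell of a random $(j-r)$-array thus meets $Z$ with probability at most
\[
N^52^{-r}+2^{j/10-(j-r)}\leq2^{-j/200}.
\]
Further cuts only shrink the cell, so (i) follows. By \eqref{eq:beta} and \eqref{eq:fine}, a random $j$-array is fine with probability at least $0.98$. It is therefore a fine extension of a typical array with probability at least $0.9$. Looking at its first $j-2$ cuts gives (ii).
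\end{proof}

If $\abs P=L$, put $P'=P$ and $\zeta=\xi=0$. Otherwise take $P'$ from Lemma \ref{lem:core} and put $\zeta=2^{-j/200}$ and $\xi=2^{-0.9j}$. In the second case $2^{-j}\leq j\beta$, and $j\to\infty$ as $s\to\infty$. So in both cases, for each constant $K$,
\begin{equation}\label{eq:errors}
N^K\zeta=o(1)\qquad\text{and}\qquad N^K\Bigl(\frac{\beta+\zeta}L+\xi^2\Bigr)\leq o(1)\,\beta.
\end{equation}
Define
\[
a(h)=\frac1L\Bigl|\sum_{p\in P'}h(p)\Bigr|,\qquad
\delta(h,h')=\frac1L\Bigl|\sum_{p\in P'}h(p)h'(p)\Bigr|,\qquad
\theta(h,h')=\max\{\delta(h,h'),N^{-4}\}.
\]
Say that $h'$ \emph{conflicts} with $h$ if $\delta(h,h')\geq N^{-4}$ or $\E_{h,h'}g<\frac12$. Let $T_h$ be the set of cuts in the support that conflict with $h$, and put
\[
x(h)=\sum_{h'\in T_h}\sigma(h')\,\theta(h,h')^2,\qquad\bar x=\sum_h\sigma(h)x(h).
\]
The next two lemmas give incompatible bounds on $\bar x$. The first uses the dimension of $\mathbb R^{P'}$, through the trace argument behind the Welch bound \cite{Welch}.

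\begin{lem}\label{lem:lower}
$\displaystyle\bar x\geq\frac1{L-1}-\frac\beta{N^3}$.
\end{lem}

\begin{proof}
Suppose that $\E_{h,h'}g\geq\frac12$, and write $\delta=\delta(h,h')$. In any $j$-array beginning with $h,h'$, one half of the cells contains just $(1-\delta)L/2$ points of $P'$ in total. So at least a $\delta/2$ fraction of all cells fail to contain exactly $s$ points of $P'$.

With probability at least $0.9$, at most a $4\xi$ fraction of the cells meet $P\mathbin\triangle P'$. This is trivial if $P'=P$, and otherwise follows from Lemma \ref{lem:core}(ii) applied to $(h_3,\ldots,h_j)$. On this event $1-g\geq\delta/2-4\xi$, and the event contributes at least $0.4$ to $\E_{h,h'}g$. Hence $\delta\leq5\E_{h,h'}[g(1-g)]+8\xi$. Considering which of the two terms is larger, we get
\begin{equation}\label{eq:delta}
\delta^2\leq10\,\delta\,\E_{h,h'}[g(1-g)]+256\xi^2.
\end{equation}
Since $\E_hg\geq\frac12$, the same argument for the single cut $h$ gives $a(h)^2\leq10\E_h[g(1-g)]+256\xi^2$. By Lemma \ref{lem:mixed}, the number $A=\E\,a(h_1)^2$ is therefore at most $5j\beta+256\xi^2$.

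Regard cuts as column vectors in $\mathbb R^{P'}$ and let $M=\frac1L\E[h_1h_1^{\mathsf T}]$. Then $\operatorname{tr}M=1$ and $\operatorname{tr}M^2=\E\,\delta(h_1,h_2)^2$. The compression of $M$ to the $(L-1)$-dimensional space orthogonal to the constants has trace $1-A$. By the Cauchy--Schwarz inequality,
\[
\E\,\delta(h_1,h_2)^2\geq\frac{(1-A)^2}{L-1}\geq\frac{1-2A}{L-1}.
\]
Conflicting pairs contribute at most $\bar x$ to the left side. The other pairs satisfy \eqref{eq:delta} with $\delta<N^{-4}$, so by Lemma \ref{lem:mixed} they contribute at most $5j\beta/N^4+256\xi^2$. Using \eqref{eq:errors}, we conclude that
\[
\bar x\geq\frac1{L-1}-\Bigl(\frac1{20}+o(1)\Bigr)\frac\beta{N^3}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:upper}
$\displaystyle\bar x<\frac1{L-1}-\frac\beta{N^3}$.
\end{lem}

\begin{proof}
Fix $h$ and put $\varepsilon(h)=\beta(h)+4\zeta$. We first claim that
\begin{equation}\label{eq:conflict}
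w(h,h')\leq\Lambda(1-N^{-8})\bigl(1-\theta(h,h')^2\bigr)+\varepsilon(h)\qquad\text{for all }h'\in T_h.
\end{equation}
If $\delta(h,h')<N^{-4}$, then $\E_{h,h'}g<\frac12$, so $w(h,h')\leq0.52$ and the claim holds. Otherwise apply Lemma \ref{lem:pair} to the system on $P'$. Replacing $P$ by $P'$ changes $X_{j-1}$ or $X_j$ only if the random cell of $(h_3,\ldots,h_{j-1})$ meets $P\mathbin\triangle P'$. Whatever $h_1$ and $h_2$ are, this has probability at most $\zeta$. So $w(h,h')$ and $\beta(h)$ each change by at most $2\zeta$, and \eqref{eq:conflict} follows.

Let $m=N^{12}/L$, and let $\tau$ be the largest number in $(0,1]$ for which $\mu=\tau\sigma(T_h)$ is at most $m$. Given $h_1=h$, mark each of $h_2,\ldots,h_j$ that lies in $T_h$ independently with probability $\tau$. Given that no cut is marked, these $j-1$ cuts are still independent and identically distributed. By the induction hypothesis, this event contributes at most $(1-\mu)^{j-1}\Lambda_{j-1}$ to $w(h)$.

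For $2\leq i<j$, the event that $h_i$ is marked contributes $\tau\sum_{h'\in T_h}\sigma(h')w(h,h')$, by symmetry. For $i=j$, the same expression bounds the contribution of the terms of $u_j^c$ that depend on $X_j$. The remaining term $c\,\psi(X_{j-1})$ is independent of $h_j$ and its mark, and contributes at most $\mu\beta(h)$. The score is nonnegative, so a union bound and \eqref{eq:conflict} give
\[
w(h)\leq(1-\mu)^{j-1}\Lambda_{j-1}+(j-1)\Lambda(1-N^{-8})\bigl(\mu-\tau x(h)\bigr)+j\mu\,\varepsilon(h).
\]
Here $\mu\geq\tau x(h)$ and $\Lambda\leq\Lambda_{j-1}$. Also $1-N^{-8}\leq(1-\mu)^{j-2}$, since $j\mu\leq N^{13}/L\leq N^{-8}$. By convexity of $t\mapsto(1-t)^{j-1}$,
\begin{equation}\label{eq:link}
w(h)\leq\Lambda_{j-1}\bigl(1-\tau x(h)\bigr)^{j-1}+jm\,\varepsilon(h).
\end{equation}

Suppose that $\tau<1$. Then $\mu=m$ and $\tau x(h)\geq N^{-8}\mu=N^4/L$. By \eqref{eq:beta} and \eqref{eq:errors} we have $jm\,\varepsilon(h)=o(1)/L$, so \eqref{eq:link} gives $w(h)\leq\Lambda_{j-1}-N^4/(2L)$. This is impossible, because $w(h)\geq U-\beta\geq\Lambda_{j-1}-2N^3/L$. Hence $\tau=1$ and $x(h)\leq m$.

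Put $x^*=1/(L-1)$. By \eqref{eq:Lambda} and \eqref{eq:lagrange} we have $w(h)>\Lambda_{j-1}(1-x^*)^{j-1}+e(h)$. Together with \eqref{eq:link}, this yields
\[
\Lambda_{j-1}\bigl[(1-x(h))^{j-1}-(1-x^*)^{j-1}\bigr]>e(h)-jm\,\varepsilon(h).
\]
Both $x(h)$ and $x^*$ lie in $[0,m]$. By the mean value theorem, the left side equals $(j-1)\Lambda_{j-1}(x^*-x(h))/\rho$ for some $\rho$ with $1\leq\rho\leq1+2jm\leq2$. Multiplying by $\rho$ and using $e(h)\geq-\beta$, we obtain
\[
(j-1)\Lambda_{j-1}\bigl(x^*-x(h)\bigr)>e(h)-2jm\beta-2jm\,\varepsilon(h).
\]
Now average over $h$ and apply \eqref{eq:errors}:
\[
(j-1)\Lambda_{j-1}(x^*-\bar x)>\frac\beta{N^2}-4jm(\beta+2\zeta)\geq\frac\beta{2N^2}.
\]
The lemma follows, since $0<(j-1)\Lambda_{j-1}\leq N/2$. Note that the inequality is strict even when $\beta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The case $j=1$ is Lemma \ref{lem:small}(i). If $j\geq2$ were the first value for which the proposition failed, then Lemmas \ref{lem:lower} and \ref{lem:upper} would contradict each other.
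\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubes}]
Take $j=\lceil\log_2d\rceil$. By Propositions \ref{prop:reduction} and \ref{prop:main} and by \eqref{eq:Lambda},
\[
\lambda(d,s)\leq\Lambda_j+\frac{j^2}d\leq\Lambda+\frac{j^2+j+2}d.
\]
If $s=2^k$, then $\Lambda=\prod_{i>k}(1-2^{-i})$, and Proposition \ref{prop:linear} gives $\lambda(d,s)\geq\Lambda$ for all $d\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flats}]
Let $s=2^k$. A uniformly random affine bijection of $\F_2^n$ takes any fixed sub-$d$-cube to a uniformly random $d$-flat. Hence $\lambda^*(d,s)\leq\lambda(d,s)$, as observed in \cite{Xu}.

Now regard a set $S\subseteq\F_2^n$ as lying in a hyperplane of $\F_2^{n+1}$. With probability at least $1-2^{-d-1}$, a random $(d+1)$-flat is not parallel to this hyperplane. Given that it is not, it meets the hyperplane in a uniformly random $d$-flat. Therefore
\[
\lambda^*(d+1,s)\geq(1-2^{-d-1})\,\lambda^*(d,s).
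\]
So the ratio $\lambda^*(d,s)\big/\prod_{i=k+1}^d(1-2^{-i})$ is nondecreasing for $d\geq k$. It equals $1$ at $d=k$, as we may take $S=\F_2^n$. By Theorem \ref{thm:cubes} its limit is at most $1$. It is therefore equal to $1$ for every $d\geq k$.
\end{proof}

This proves Conjecture \ref{conj:all} for all but finitely many $k$. For each remaining $k\geq1$, both formulas would follow in the same way from the inequality $\Prob(X_j=2^k)\leq\Lambda_j$ for all systems and all $j$.

\end{document}
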